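\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\sqr}{{\textstyle\frac{1}{\sqrt{2}}}}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title[The biharmonic index of the Hopf map]
{Affine vector fields and the biharmonic index of the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Hopf map, followed by the inclusion of a small hypersphere, is a
nonharmonic biharmonic map $\phi:\s^3\to\s^3$. Loubeau and Oniciuc proved
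that its index is at least $11$ and its nullity at least $8$. We give a
short proof: the Hessian is minus a sum of two squares on the variations
induced by the affine vector fields of $\R^4$, and both bounds follow from
a count of dimensions. A separate argument shows that the index is exactly
$11$ and the nullity exactly $8$, and recovers Urakawa's theorem on the
harmonic index and nullity of the Hopf map.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps, studied by Eells and Sampson in~\cite{ES}, and biharmonic
maps are the critical points of the {\em energy} and of the {\em bienergy}:
$$
E^1(u)=\frac12\int_M|du|^2\ v_g,\qquad E^2(u)=\frac12\int_M|\tau(u)|^2\ v_g,
$$
where $\tau(u)=\trace\nabla du$ is the tension field. The {\em index} of a
critical point is the largest dimension of a space on which the Hessian is
negative definite, and its {\em nullity} is the dimension of the kernel of
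the Hessian.

For the energy, Urakawa~\cite{U} found that the Hopf map
$\psi:\s^3\to\s^2$ has index $4$ and nullity $8$. This was recently
extended to the fibrations $\s^{2n+1}\to\C P^n$ by Gutwein and
Langlais~\cite{GL} and by Chen, Wang and Zhang~\cite{CWZ}, and to all
harmonic morphisms $\s^3\to\s^2$ by Loubeau and Slobodeanu~\cite{LS}.

For the bienergy, the second variation is due to Jiang~\cite{J} and was
worked out for spherical targets by Oniciuc~\cite{O}. It was applied
in~\cite{LO1} to maps derived from minimal immersions, and Montaldo,
Oniciuc and Ratto~\cite{MOR} computed exact indices for several maps
defined on circles and flat tori. In~\cite{LO2}, Loubeau and Oniciuc
considered the nonharmonic biharmonic map $\phi:\s^3\to\s^3$ built from the
Hopf map, and proved that its index is at least $11$ and its nullity at
least $8$. They evaluate the fourth order operator of~\cite{O} term by term
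on spherical harmonics of degree $k$ and, for $k=0,1,2$, find the
eigenvalues of matrices of orders $3$, $12$ and $9$. They also obtain
positivity for $k\geq12$, which leaves the degrees $3\leq k\leq11$ open. We
know of no other proof of their bounds, and of no determination of the
exact values.

The purpose of this article is to prove these bounds
(Theorem~\ref{th:main}) without that operator and without matrices to
diagonalise. Completing a square in the bienergy gives a two-term formula
for the Hessian, which is nonpositive on the variations induced by the
$20$-dimensional space of affine vector fields of $\R^4$. It vanishes on a
$9$-dimensional subspace, in which one direction induces the zero
variation, and the bounds are $20-9$ and $9-1$. This proof is complete at
the end of Section~\ref{sec:main}. The last two sections, which it does not
use, recover Urakawa's theorem and show that both bounds are equalities
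(Theorem~\ref{th:exact}).

The use of constant vector fields as test variations goes back to
Xin~\cite{X} and El Soufi~\cite{El} for the energy. The null directions
that we obtain are those coming from Killing fields and from first
eigenfunctions of $\s^2$, which already appear in~\cite{LO1,LO2}.

In what follows, all maps are smooth, $M$ is compact and without boundary,
and $(\ ,\ )$ and $\|\ \|$ denote the $L^2$ product and norm. The Laplacian
$\Delta=-\trace\nabla d$ acts componentwise on vector-valued functions. A
section of $\phi^{-1}T\s^{n+1}$ is viewed as a map $V:M\to\R^{n+2}$ with
$\langle V,\phi\rangle=0$.

We begin with the second variation. The biharmonicity of the maps in the
next statement is known~\cite{LO1}, but comes out of the same computation.

\begin{theorem}\label{th:hessian}
Let $\psi:M\to\s^n(\sqr)$ be a harmonic map with $|d\psi|^2=\lambda/2$ a
positive constant, and let $\phi=(\psi,\sqr):M\to\s^{n+1}$. Put
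$$
P=\Delta(\Delta-\lambda),\qquad DV=\langle d\phi,dV\rangle .
$$
Then $\phi$ is nonharmonic biharmonic, and the Hessian of $E^2$ at $\phi$ is:
\begin{equation}\label{eq:hessian}
H(V,V')=(PV,V')-4(DV,DV').
\end{equation}
\end{theorem}

\begin{proof}
For any $u:M\to\s^{n+1}$, the tension field is the part of $-\Delta u$
tangent to the sphere and $\langle\Delta u,u\rangle=|du|^2$, whence the
standard identity $|\tau(u)|^2=|\Delta u|^2-|du|^4$. As
$(Pu,u)=\|\Delta u\|^2-\lambda\|du\|^2$, completing the square gives:
$$
2E^2(u)=\frac{\lambda^2}{4}\vol(M)+(Pu,u)
-\Big\||du|^2-\frac{\lambda}{2}\Big\|^2 .
$$
The harmonicity of $\psi$ means that $\Delta\psi=\lambda\psi$. Hence
$P\phi=0$ and, $P$ being symmetric, $(Pu,u)=(P(u-\phi),u-\phi)$. For a
variation $u_t=\phi+tV+O(t^2)$ we also have
$|du_t|^2-\lambda/2=2t\,DV+O(t^2)$, so:
$$
E^2(u_t)=\frac{\lambda^2}{8}\vol(M)
+\frac{t^2}{2}\big((PV,V)-4\|DV\|^2\big)+O(t^3).
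$$
Thus $\phi$ is a critical point with $E^2(\phi)>0$, and
\eqref{eq:hessian} follows by polarisation.
\end{proof}

\begin{remark}
The unit section $\eta=(\psi,-\sqr)$ satisfies $P\eta=0$ and
$D\eta=\lambda/2$, so $H(\eta,\eta)=-\lambda^2\vol(M)$. This is the
instability of $\phi$ proved in~\cite{LO2}.
\end{remark}

\section{Some properties of the Hopf map $\psi$}

From now on $M=\s^3(\sqrt2)\subset\C^2=\R^4$. The choice of radius is
harmless, since rescaling the domain multiplies $E^1$ and $E^2$ by positive
constants. The Hopf map $\psi:M\to\s^2(\sqr)$ is the restriction of the
quadratic map
$$
\Psi(x)=\frac{1}{2\sqrt2}\big(2z\overline w,\ |z|^2-|w|^2\big),
\qquad x=(z,w).
$$
It is a harmonic Riemannian submersion with $\ker d\psi_x=\R\,\ii x$. In
particular $|d\psi|^2=2$, and Theorem~\ref{th:hessian} applies to
$\phi=(\psi,\sqr):M\to\s^3$ with $P=\Delta(\Delta-4)$.

The eigenspaces of $\Delta$ on $M$ are the spaces $\HH^k$ of harmonic
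homogeneous polynomials of degree $k$, with eigenvalues
$\lambda_k=k(k+2)/2$. Here $\lambda_0=0$, $\lambda_1=\frac32$,
$\lambda_2=4$, and every quadratic form restricts to an element of
$\HH^0\oplus\HH^2$. Therefore:
\begin{equation}\label{eq:P}
P=-\tfrac{15}{4}\ \text{ on linear forms},\qquad
P=0\ \text{ on quadratic forms}.
\end{equation}

\begin{lemma}\label{le:D}
Let $X\in C(TM)$ and $f\in C^\infty(M)$. If $\{e_2,e_3\}$ is an orthonormal
basis of the horizontal plane $\{x,\ii x\}^\perp$, then, at $x$:
$$
D\big(d\phi(X)+f\eta\big)
=\langle\nabla_{e_2}X,e_2\rangle+\langle\nabla_{e_3}X,e_3\rangle+2f .
$$
\end{lemma}

\begin{proof}
Since $\eta$ is orthogonal to the image of $d\phi$ and $d\eta=d\phi$, we
have $D(f\eta)=f|d\phi|^2=2f$. Let $e_1=\ii x/\sqrt2$. By the symmetry of
the Hessian of the $\R^4$-valued function $\phi$:
$$
D(d\phi(X))=\tfrac12X\big(|d\phi|^2\big)
+\sum_{j=1}^3\langle d\phi(e_j),d\phi(\nabla_{e_j}X)\rangle .
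$$
The first term is zero, and $d\phi$ kills $e_1$ and is isometric on the
horizontal plane.
\end{proof}

\section{Lower bounds for the biharmonic index and nullity of $\phi$}
\label{sec:main}

Let $Z(x)=a+Ax$ be an affine vector field of $\R^4$, with $a\in\R^4$ and
$A$ a real $4\times4$ matrix. Along $M$, put $f=\langle Z,x\rangle$, so
that the tangential part of $Z$ is $Z^\top=Z-\frac f2x$. We associate to
$Z$ the section
\begin{equation}\label{eq:VZ}
V_Z=d\phi(Z^\top)+f\eta
=\Big(d\Psi_x(Z),\,-\sqr\langle Z,x\rangle\Big),
\end{equation}
where the second equality comes from $d\Psi_x(x)=2\Psi(x)$. Write
$V_Z=V_a+V_A$. As $\Psi$ is quadratic, the components of $V_a$ are linear
forms and those of $V_A$ are quadratic forms. By~\eqref{eq:P},
$PV_a=-\frac{15}{4}V_a$ and $PV_A=0$, so~\eqref{eq:hessian} and the
symmetry of $P$ give:
\begin{equation}\label{eq:squares}
H(V_Z,V_Z)=-\tfrac{15}{4}\|V_a\|^2-4\|DV_Z\|^2 .
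\end{equation}
To see when this vanishes, let $\mathcal N$ be the space of real $4\times4$
matrices whose symmetric part is a traceless Hermitian endomorphism of
$\C^2$. The skew-symmetric part is arbitrary, so $\dim\mathcal N=6+3=9$.

\begin{lemma}\label{le:N}
$DV_A=0$ if and only if $A\in\mathcal N$.
\end{lemma}

\begin{proof}
For $Z=Ax$ and a unit vector $e$ tangent to $M$, we have
$\langle\nabla_eZ^\top,e\rangle=\langle Ae,e\rangle-\frac f2$, with
$f=\langle Ax,x\rangle$. Apply Lemma~\ref{le:D} and compute $\trace A$ in
the orthonormal basis $\{x/\sqrt2,\ \ii x/\sqrt2,\ e_2,\ e_3\}$:
\begin{align*}
DV_A&=\langle Ae_2,e_2\rangle+\langle Ae_3,e_3\rangle+\langle Ax,x\rangle\\
&=\trace A+\tfrac12\big(\langle Ax,x\rangle
-\langle A(\ii x),\ii x\rangle\big).
\end{align*}
The last bracket changes sign under $x\mapsto\ii x$. Hence $DV_A=0$ if and
only if $\trace A=0$ and the bracket is identically zero. The latter
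condition says that the symmetric part of $A$ commutes with $\ii$, i.e.\ is
Hermitian.
\end{proof}

We arrive at the theorem of Loubeau and Oniciuc.

\begin{theorem}[\cite{LO2}]\label{th:main}
The nonharmonic biharmonic map $\phi:\s^3\to\s^3$ has index at least $11$
and nullity at least $8$.
\end{theorem}

\begin{proof}
The last component in~\eqref{eq:VZ} shows that $V_a=0$ only if $a=0$.
By~\eqref{eq:squares} and Lemma~\ref{le:N}, we therefore have
$H(V_Z,V_Z)<0$ unless $a=0$ and $A\in\mathcal N$. Choose a complement of
$\mathcal N$ in the $20$-dimensional space of affine vector fields. The map
$Z\mapsto V_Z$ sends it injectively to a space on which $H$ is negative
definite, so the index is at least $20-9=11$.

If $A\in\mathcal N$, then $PV_A=0$ and $DV_A=0$, so $V_A\in\ker H$
by~\eqref{eq:hessian}. If $V_A=0$, then $f=0$ and $d\phi(Ax)=0$, i.e.\
$Ax\in\R\,\ii x$ for all $x$. Every nonzero vector is then an eigenvector
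of $\ii^{-1}A$, so $A$ is a real multiple of $\ii$. Thus the nullity is at
least $9-1=8$.
\end{proof}

\section{The harmonic index and nullity of $\psi$}

To show that these bounds are attained, we need the spectrum of the Jacobi
operator $J$ of $\psi$. For maps $u:M\to\s^2(\sqr)$ we have
$2E^1(u)=((\Delta-4)u,u)+2\vol(M)$, and $(\Delta-4)\psi=0$. As in
Theorem~\ref{th:hessian}, it follows that $JW$ is the part of $(\Delta-4)W$
tangent to $\s^2(\sqr)$.

We use the frame of~\cite{LO2}, where the expression of $J$ below is also
found:
$$
X_1=\sqr\,\ii x,\qquad X_2=\sqr(-\overline w,\overline z),\qquad X_3=\ii X_2 .
$$
These are orthonormal Killing fields, with $[X_1,X_2]=-\sqrt2X_3$ and
cyclically. They are skew-adjoint on functions and commute with $\Delta$.
The sections $Y_b=X_b\psi$, $b=2,3$, form an orthonormal frame of
$\psi^{-1}T\s^2(\sqr)$ and satisfy $\Delta Y_b=4Y_b$. Moreover:
$$
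X_1Y_2=-\sqrt2Y_3,\qquad X_1Y_3=\sqrt2Y_2,\qquad
X_bY_c=-2\delta_{bc}\psi\quad(b,c\in\{2,3\}).
$$
The first two relations follow from $X_1\psi=0$. For the third,
$\langle X_bY_c,Y_d\rangle$ is symmetric in $b,c$ (as $[X_2,X_3]\psi=0$)
and skew in $c,d$, hence zero, while
$\langle X_bY_c,\psi\rangle=-\delta_{bc}$.

Identify $W=g_2Y_2+g_3Y_3$ with the section $(W,0)$ along $\phi$, and also
with the complex function $g=g_2+\ii g_3$. The relations above and the
Leibniz rule give:
\begin{equation}\label{eq:J}
\begin{gathered}
(\Delta-4)W=JW+4(DW)\psi,\\
Jg=\Delta g+2\sqrt2\,\ii X_1g,\qquad DW=X_2g_2+X_3g_3 .
\end{gathered}
\end{equation}
Recall that $\HH^k\otimes\C=\bigoplus_{p+q=k}\HH^{p,q}$, where $\HH^{p,q}$
consists of the harmonic polynomials of degree $p$ in $(z,w)$ and $q$ in
$(\overline z,\overline w)$ (see~\cite[Chapter 12]{R}). The Euclidean
Laplacian maps the polynomials of bidegree $(p,q)$ onto those of bidegree
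$(p-1,q-1)$, so $\dim_\C\HH^{p,q}=(p+1)(q+1)-pq=k+1$. On this space
$\sqrt2X_1=\ii(p-q)$, and thus:
\begin{equation}\label{eq:spec}
J=\lambda_k-2(p-q)=\frac{k(k-2)}{2}+4q\quad\text{on }\HH^{p,q}.
\end{equation}
The only negative eigenvalue is $-\frac12$, on $\HH^{1,0}$. The kernel is
$\HH^{0,0}\oplus\HH^{2,0}$, and $J\geq\frac32$ when $k\geq3$. Counting real
dimensions, we obtain:

\begin{theorem}[\cite{U}]\label{th:U}
As a harmonic map, $\psi$ has index $4$ and nullity $8$.
\end{theorem}

\section{The exact biharmonic index and nullity of $\phi$}

Every section along $\phi$ is uniquely written $V=W+f\eta$, with
$W=g_2Y_2+g_3Y_3$. Put $Gf=d\psi(\grad f)=(X_2f)Y_2+(X_3f)Y_3$. Then:
\begin{equation}\label{eq:G}
(DW,f)=-(W,Gf),\qquad(\Delta-4)(f\psi)=(\Delta f)\psi-2Gf .
\end{equation}
For $f=0$, the next formula has a counterpart for immersions in~\cite{LO1}.

\begin{lemma}\label{le:form}
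Let $\alpha=\Delta f+2DW$ and $B=JW-2Gf$. Then:
\begin{equation}\label{eq:form}
H(V,V)=\|\alpha\|^2+\|B\|^2+4(JW,W)-16\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $V=(U,-f/\sqrt2)$ with $U=W+f\psi$, and $DV=DW+2f$.
By~\eqref{eq:J} and~\eqref{eq:G}, $(\Delta-4)U=B+s\psi$, where
$s=\Delta f+4DW$. Since $P=(\Delta-4)^2+4(\Delta-4)$ and
$|\psi|^2=\frac12$, formula~\eqref{eq:hessian} becomes:
\begin{align*}
H(V,V)={}&\|B\|^2+\tfrac12\|s\|^2+4(B,W)+2(s,f)\\
&+\tfrac12\|\Delta f\|^2-2(\Delta f,f)-4\|DW+2f\|^2 .
\end{align*}
Now $\frac12\|s\|^2+\frac12\|\Delta f\|^2-4\|DW\|^2=\|\alpha\|^2$ and
$(B,W)=(JW,W)+2(DW,f)$. The terms in $(DW,f)$ and in $(\Delta f,f)$ cancel,
leaving~\eqref{eq:form}.
\end{proof}

Following~\cite{LO2}, we separate sections according to the degree of their
coefficients. Let $S$ be the space of sections for which $g_2$, $g_3$ and
$f$ belong to $\HH^0\oplus\HH^1\oplus\HH^2$, so $\dim S=3\cdot14=42$, and
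let $S^\perp$ be its $L^2$-orthogonal complement. The operators
in~\eqref{eq:form} act on the coefficients through $\Delta$ and the $X_j$,
which commute with $\Delta$. Hence $S$ and $S^\perp$ are also orthogonal
for $H$.

\begin{proposition}\label{pr:high}
$H$ is positive definite on $S^\perp$.
\end{proposition}

\begin{proof}
By~\eqref{eq:G}, $(\alpha,f)-(B,W)=(\Delta f,f)-(JW,W)$.
Therefore~\eqref{eq:form} can be rewritten:
\begin{align*}
H(V,V)={}&\big\|\alpha-\tfrac43f\big\|^2+\big\|B+\tfrac43W\big\|^2\\
&+\tfrac83(\Delta f,f)-\tfrac{160}{9}\|f\|^2
+\tfrac43(JW,W)-\tfrac{16}{9}\|W\|^2 .
\end{align*}
On $S^\perp$ we have $(\Delta f,f)\geq\frac{15}{2}\|f\|^2$ and,
by~\eqref{eq:spec}, $(JW,W)\geq\frac32\|W\|^2$. Thus
$H(V,V)\geq\frac{20}{9}\|f\|^2+\frac29\|W\|^2$.
\end{proof}

\begin{proposition}\label{pr:low}
$H$ is positive definite on a $23$-dimensional subspace of $S$.
\end{proposition}

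\begin{proof}
Consider the $28$-dimensional subspace of $S$ defined by $f=0$. On it:
$$
H(W,W)=4\|DW\|^2+(J(J+4)W,W).
$$
Write $W=W_-+W_+$, where $W_-$ is the component in $\HH^{1,0}$ and $W_+$
lies in the nonnegative eigenspaces of $J$. If $h=\langle v,x\rangle$, with
$v=(v_1,v_2)\in\C^2$, then $Gh$ corresponds to
$(X_2+\ii X_3)h=(v_2z-v_1w)/\sqrt2$, and
$\|Gh\|^2=\|h\|^2=\frac12|v|^2\vol(M)$. So $G$ maps $\HH^1$ isometrically
onto $\HH^{1,0}$. Choosing $h$ with $Gh=W_-$, we get:
$$
\|W_-\|^2=(W,Gh)=-(DW,h)\leq\|DW\|\,\|W_-\|,
$$
that is $\|W_-\|\leq\|DW\|$. As $J(J+4)W_-=-\frac74W_-$, it follows that
$$
H(W,W)\geq\tfrac94\|DW\|^2+\|JW_+\|^2 .
$$
Hence $H(W,W)>0$ unless $W\in\ker J\cap\ker D$.

It remains to check that this intersection has dimension at most $5$. For
$c\in\R^3$ and $h=\langle c,\psi\rangle$, we have $\Delta h=4h$ and
$Gh=c-2h\psi$, so $(\Delta-4)Gh=-16h\psi$ by~\eqref{eq:G}. Comparing
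with~\eqref{eq:J} gives $JGh=0$ and $DGh=-4h$. Thus $D$ has rank at least
$3$ on $\ker J$, whose dimension is $8$ by Theorem~\ref{th:U}.
\end{proof}

By Propositions~\ref{pr:high} and~\ref{pr:low}, $H$ is positive definite on
a space of sections of codimension $42-23=19$. This space meets trivially
the sum of $\ker H$ with any space on which $H$ is negative definite. The
index and the nullity therefore add up to at most $19=11+8$. Together with
Theorem~\ref{th:main} and its proof, this yields:

\begin{theorem}\label{th:exact}
The biharmonic map $\phi:\s^3\to\s^3$ has index $11$ and nullity $8$. The
kernel of its Hessian is $\{V_A\,|\,A\in\mathcal N\}$.
\end{theorem}

\end{document}
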